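\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\counterwithin{equation}{section}

\title{Empty triangles in convex drawings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every convex drawing of $K_n$ has at least $n^2-5n+8$ empty triangles. The leading coefficients known before were $1/3$ for convex drawings and $3/4$ for h-convex drawings. Arroyo, McQuillan, Richter, and Salazar asked for improvements of both, and our bound raises them to the value known for straight-line drawings. The same method doubles the known lower bound on the number of $4$-holes in convex drawings. We also show that a simple drawing with no large twisted subgraph has $\Omega(n\log\log n)$ empty triangles, which confirms Harborth's conjecture for such drawings when $n$ is large.
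\end{abstract}

\section{Introduction}

In a \emph{simple drawing} of $K_n$, the vertices are distinct points on the sphere and the edges are Jordan arcs with no vertex in their interiors. Two edges have at most one common point, which is a shared endpoint or a proper crossing. We assume $n\geq 4$ throughout. A subgraph is \emph{plane} if no two of its edges cross. Every triangle is a simple closed curve, and the two closed discs that it bounds are its \emph{sides}. A triangle is \emph{empty} if one of its sides has no vertex in its interior; this side is then unique. A side is \emph{convex} if it contains every edge whose two endpoints it contains, and a simple drawing is \emph{convex} if each of its triangles has a convex side.

Our main theorem is the following.

\begin{theorem}\label{triangles}
Every convex drawing of $K_n$ has at least $n^2-5n+8$ empty triangles.
\end{theorem}

Convex drawings were introduced by Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS18,AMRS22}. They are exactly the simple drawings in which every five vertices span a drawing that can be realized with straight lines. They form the widest class in the hierarchy
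\begin{equation*}
\text{straight-line}\ \subset\ \text{pseudolinear}\ \subset\ \text{h-convex}\ \subset\ \text{convex},
\end{equation*}
where the h-convex, or pseudospherical, drawings generalize drawings by shortest arcs on the sphere~\cite{ARS}.

For straight-line drawings, B\'ar\'any and F\"uredi~\cite{BF} proved that there are at least $n^2-O(n\log n)$ empty triangles. This was extended to pseudolinear drawings in~\cite{AMRS18}. For the two wider classes the known bounds were
\begin{equation*}
\frac34\,n^2-o(n^2)\quad\text{(h-convex)}\qquad\text{and}\qquad \frac13\,n^2-O(n)\quad\text{(convex)},
\end{equation*}
see~\cite{AMRS18,ARS} and the account in \cite[Section~1]{AMRS22}, where the problem of improving the coefficients $3/4$ and $1/3$ is posed. Theorem~\ref{triangles} raises both to $1$.

In fact, Theorem~\ref{triangles} extends to all convex drawings the bound $n^2-5n+7$ for point sets, due to Dehnhardt~\cite{Deh} (see also~\cite{PRS}). The two differ by one because a triangular convex hull counts as an empty triangle on the sphere. Dehnhardt's bound is attained for $n\leq 9$, and hence so is ours. We do not determine the optimal leading coefficient. Even for point sets, the published improvements that we know of concern only lower-order terms (see e.g.~\cite{five}), while B\'ar\'any and Valtr~\cite{BV} constructed point sets with fewer than $1.62n^2$ empty triangles for large $n$.

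Four vertices that span a crossing also span a $4$-cycle that avoids this crossing. They form a \emph{$4$-hole} if the disc that is bounded by this cycle and contains the crossing has no vertex in its interior. Bergold, Orthaber, Scheucher, and Schr\"oder~\cite{BOSS} found $n^2/4-O(n)$ such holes in every convex drawing. Here too we recover the classical bound for point sets~\cite{Deh,PRS}.

\begin{theorem}\label{holes}
Every convex drawing of $K_n$ has at least $\binom{n-3}{2}$ $4$-holes.
\end{theorem}

Without convexity there is no quadratic bound on the number of empty triangles. A set of $m$ vertices is \emph{twisted} if it can be labelled $v_1,\dots,v_m$ so that its crossing pairs of edges are exactly $\{v_iv_\ell,v_jv_k\}$ with $i<j<k<\ell$. Harborth~\cite{Har} observed that a twisted $K_n$ has only $2n-4$ empty triangles, and Harborth's conjecture states that no simple drawing has fewer. The best published general lower bound is $n$, by Aichholzer et al.~\cite{AHPRSV}. The conjecture has also been verified for generalized twisted drawings~\cite{GTVW}.

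A convex drawing has no twisted set of five vertices. Our last theorem shows that excluding much larger twisted sets already forces a superlinear count.

\begin{theorem}\label{untwisted}
Every simple drawing of $K_n$ with no twisted set of $\lfloor(\log n)^{1/5}\rfloor$ vertices has $\Omega(n\log\log n)$ empty triangles.
\end{theorem}

In particular, Harborth's conjecture holds for these drawings when $n$ is large, although we do not prove it in general. Theorem~\ref{untwisted} also yields a dichotomy.

\begin{corollary}
Consider a class of simple drawings of complete graphs that is closed under deleting vertices. Either it contains a twisted $K_n$ for every $n$, and thus drawings with only $2n-4$ empty triangles, or its $n$-vertex members have $\Omega(n\log\log n)$ empty triangles.
\end{corollary}

\section{Proof of Theorem~\ref{triangles}}

A plane subgraph of a drawing is \emph{maximal} if every other edge of the drawing crosses it. We rely on two known facts about such subgraphs. The first is \cite[Theorem~3.1]{GPT}.

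\begin{lemma}[Garc\'ia--Pilz--Tejel]\label{maximal}
In a simple drawing of $K_n$, every maximal plane subgraph is spanning and biconnected.
\end{lemma}

Thus every face of a maximal plane subgraph is bounded by a cycle and contains no vertex. In particular, its triangular faces are empty triangles. The second fact is the first theorem of \cite[Section~3]{BFROS}, together with a statement established in its proof.

\begin{lemma}[Bergold--Felsner--Reddy--Orthaber--Scheucher]\label{large}
In a convex drawing of $K_n$, all maximal plane subgraphs have the same number of edges. Moreover, if a face of a maximal plane subgraph has at least four edges, then no edge of the drawing crosses its boundary.
\end{lemma}

We shall fix one maximal plane subgraph and rank all edges by how often they cross it. Each empty triangle that we find is charged to its edge of highest rank. Charging a triangle to an extreme edge goes back to Katchalski--Meir~\cite{KM} and B\'ar\'any--F\"uredi~\cite{BF}, who rank edges by means of a coordinate direction. The triangles come from an operation known for point sets as edge insertion~\cite{BEEMT}.

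For a maximal plane subgraph $H$ and an edge $e$, let $X_H(e)$ be the set of edges of $H$ that cross $e$. By maximality, $X_H(e)=\emptyset$ if and only if $e\in H$. An \emph{insertion of $e$ into $H$} is a maximal plane subgraph that contains $e$ and all edges of $H\setminus X_H(e)$. These edges form a plane subgraph, so an insertion always exists.

\begin{lemma}\label{insertion}
In a convex drawing of $K_n$, let $H$ be a maximal plane subgraph, let $e=ab$ be an edge not in $H$, and let $H'$ be an insertion of $e$ into $H$. Then both faces of $H'$ along $e$ are triangles. If $abc$ is one of them, then $X_H(ac)$ and $X_H(bc)$ are proper subsets of $X_H(e)$.
\end{lemma}

\begin{proof}
The edge $e$ is crossed, so the first assertion follows from Lemma~\ref{large}. The edges $ac$ and $bc$ belong to $H'$, hence they cross no edge of $H\setminus X_H(e)$. This gives $X_H(ac)\subset X_H(e)$ and $X_H(bc)\subset X_H(e)$. By symmetry, it remains to rule out $X_H(ac)=X_H(e)$.

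Suppose this equality holds. Every $f\in X_H(e)$ then crosses both $ab$ and $ac$, so it is incident to none of $a,b,c$. As the face $abc$ contains no vertex, both endpoints of $f$ lie outside it. Therefore $f$ crosses its boundary an even number of times, and so $f$ does not cross $bc$. It follows that $X_H(bc)=\emptyset$, that is, $bc\in H$.

Now follow $e$ from $b$, and let $pq$ be the first edge of $H$ that it crosses. The face of $H$ in which $e$ starts has the crossed edge $pq$ on its boundary. By Lemma~\ref{large} this face is a triangle, and since $b\notin\{p,q\}$ it is the triangle $bpq$. The edges $bp$ and $bq$ share an endpoint with $e$. So they do not cross $e$, and they belong to $H'$.

Turn around $b$, starting from $e$ and moving into the face $abc$ of $H'$. The first edge of $H'$ that we meet is $bc$, and the first edge of $H$ that we meet is $bp$ or $bq$. All three of these edges lie in both $H$ and $H'$, so $c\in\{p,q\}$. Hence $pq$ shares an endpoint with $ac$ and cannot cross it. This contradicts $pq\in X_H(e)=X_H(ac)$.
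\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangles}]
Fix a maximal plane subgraph $H$ with $e(H)$ edges and $f_3(H)$ triangular faces. Define the \emph{rank} of an edge $e$ to be $|X_H(e)|$.

For each edge $e\notin H$, choose an insertion of $e$ into $H$ and take its two faces along $e$. By Lemmas~\ref{maximal} and~\ref{insertion} they are empty triangles, and they are different because $n\geq4$. In each of them, $e$ has strictly larger rank than the other two edges. So no triangle is obtained from two different edges. The triangular faces of $H$ are further empty triangles, since all their edges have rank zero. The number $t$ of empty triangles therefore satisfies
\begin{equation}\label{count}
t\ \geq\ 2\left(\binom n2-e(H)\right)+f_3(H).
\end{equation}

Let $k_1,\dots,k_r\geq4$ be the lengths of the non-triangular faces of $H$. Euler's formula gives
\begin{equation*}
e(H)=3n-6-\sum_{i=1}^r(k_i-3)\qquad\text{and}\qquad f_3(H)=2n-4-\sum_{i=1}^r(k_i-2).
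\end{equation*}
Substituting these into~\eqref{count}, we obtain
\begin{equation*}
t\ \geq\ n^2-5n+8+\sum_{i=1}^r(k_i-4)\ \geq\ n^2-5n+8. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{holes}}

The two triangles found above for an edge $e$ need not form a $4$-hole. To obtain one, we first reduce the number of edges crossing $e$ to one.

\begin{lemma}\label{one}
In a convex drawing of $K_n$, let $H$ be a maximal plane subgraph and let $e$ be an edge not in $H$. Then there is a maximal plane subgraph $J$ that contains $H\setminus X_H(e)$ and has exactly one edge crossing $e$.
\end{lemma}

\begin{proof}
Consider the maximal plane subgraphs $J$ that contain $H\setminus X_H(e)$ but not $e$. The graph $H$ is one of them. Choose one for which $k=|X_J(e)|$ is smallest. We have $k\geq1$, and we suppose that $k\geq2$.

Write $e=ab$, and let $abc$ and $abd$ be the two faces along $e$ in an insertion of $e$ into $J$. Assume first that $ac,bc,ad,bd$ all belong to $J$. Then every edge of $X_J(e)$ stays in the closed union of these two faces. This union has no vertex in its interior, so the only possible such edge is $cd$, contrary to $k\geq2$.

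Hence some $g\in\{ac,bc,ad,bd\}$ is not in $J$. By Lemma~\ref{insertion}, $X_J(g)$ is a proper subset of $X_J(e)$. Let $J'$ be an insertion of $g$ into $J$. It keeps the edges of the nonempty set $X_J(e)\setminus X_J(g)$, so it does not contain $e$. It also contains $J\setminus X_J(e)$, and in particular $H\setminus X_H(e)$.

The edges of $J\setminus X_J(e)$ together with $g$ are $e(J)-k+1$ edges of $J'$ that do not cross $e$. Since $e(J')=e(J)$ by Lemma~\ref{large}, at most $k-1$ edges of $J'$ cross $e$. This contradicts the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
Fix a maximal plane subgraph $H$ and an edge $e=ab$ not in $H$. Take $J$ from Lemma~\ref{one}, and let $f=cd$ be its edge crossing $e$. By Lemma~\ref{large}, the two faces of $J$ along $f$ are triangles. As $e$ crosses no other edge of $J$, they are $acd$ and $bcd$. Their union $Q$ is a $4$-hole with diagonals $e$ and $f$.

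We claim that $X_H(f)$ is a proper subset of $X_H(e)$. The inclusion holds because $J$ contains both $f$ and $H\setminus X_H(e)$. Suppose the two sets are equal. Then each $h\in X_H(e)$ crosses both diagonals of $Q$. So its endpoints lie outside $Q$, and it crosses each of the triangles $abc$, $abd$, $acd$, $bcd$ an even number of times. Consequently, $h$ crosses the boundary of $Q$ either exactly in $ac$ and $bd$, or exactly in $bc$ and $ad$.

Two edges of different kinds would cross inside $Q$. Since $H$ is plane, all edges of $X_H(e)$ are of the same kind, so $X_H(ac)$ or $X_H(bc)$ contains $X_H(e)$. On the other hand, $J-f+e$ is plane and has as many edges as $J$, so it is maximal by Lemma~\ref{large}. It is therefore an insertion of $e$ into $H$, and $abc$ is one of its faces. This contradicts Lemma~\ref{insertion} and proves the claim.

Thus every edge outside $H$ is the diagonal of strictly larger rank in some $4$-hole. These $4$-holes are distinct, and their number is
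\begin{equation*}
\binom n2-e(H)\ \geq\ \binom n2-(3n-6)\ =\ \binom{n-3}{2}. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{untwisted}}

In this section the drawing is simple, but not necessarily convex. We use the standard fact that four vertices span at most one crossing, as well as the following result from~\cite{FRV,RV}.

\begin{lemma}[Fulek--Ruiz-Vargas]\label{two}
In a simple drawing of $K_n$, let $H$ be a connected plane subgraph with at least two vertices, and let $v$ be a vertex not in $H$. Then at least two of the edges from $v$ to $H$ cross no edge of $H$.
\end{lemma}

Let $\Delta$ be a side of a triangle $xyz$, and let $p$ be a vertex in the interior of $\Delta$. We say that $p$ \emph{misses} the corner $x$ in $\Delta$ if the edge $px$ is not contained in $\Delta$, or equivalently, if $px$ crosses $yz$. By Lemma~\ref{two}, each interior vertex misses at most one corner. We say that $\Delta$ \emph{contains} an empty triangle if it contains the empty side of that triangle.

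The next lemma is a local form of the argument used in~\cite{FRV,AHPRSV} to find empty triangles at a vertex.

\begin{lemma}\label{star}
Let $\Delta$ be a side of a triangle with corner $x$. If no vertex misses $x$ in $\Delta$, then $\Delta$ contains an empty triangle incident to $x$.
\end{lemma}

\begin{proof}
Consider the sides $\Delta'\subset\Delta$ of triangles with corner $x$ such that no vertex misses $x$ in $\Delta'$. Choose one with the fewest interior vertices, and suppose it has an interior vertex $r$.

The boundary of $\Delta'$, together with the edges from $x$ to the interior vertices other than $r$, is a connected plane graph. By Lemma~\ref{two}, some edge $rs$ with $s\neq x$ joins $r$ to this graph without crossing it. The triangle $xrs$ lies in $\Delta'$, so it has a side $\Delta''\subset\Delta'$. No vertex misses $x$ in $\Delta''$, and $\Delta''$ has fewer interior vertices than $\Delta'$. This is a contradiction.
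\end{proof}

The main step is to remove the hypothesis of Lemma~\ref{star}, at the price of allowing two corners.

\begin{lemma}\label{pair}
Let $\Delta$ be a side of a triangle, and let $x$ and $y$ be any two of its corners. Then $\Delta$ contains an empty triangle incident to $x$ or to $y$.
\end{lemma}

\begin{proof}
Among the sides of triangles on the edge $xy$ that are contained in $\Delta$, pass to one with the fewest interior vertices. We call it $\Delta$ again, and denote its third corner by $z$. Every interior vertex $p$ now misses $x$ or $y$, since otherwise $xyp$ would bound a smaller side. Let $A$ be the set of interior vertices that miss $y$, and $B$ the set of those that miss $x$. For $a\in A$ and $b\in B$, the edges $xa$, $za$, $yb$, $zb$ lie in $\Delta$, while $ay$ crosses $xz$ and $bx$ crosses $yz$.

We claim that $xa$ and $yb$ never cross. Suppose they cross at a point $w$. The arc from $x$ through $w$ to $y$ along these two edges divides $\Delta$ into two discs, and the arcs $wa$ and $wb$ lie in the same one. This cannot be the disc bordering the edge $xy$, because $ay$ could not leave that disc. So it is the disc bordering $xz$ and $yz$. Cut this disc open along $wa$ and $wb$. On the boundary of the resulting region, the vertices appear in the cyclic order $z,x,b,a,y$. An initial part of $ay$ runs through the region from $a$ to a point of $xz$, and an initial part of $bx$ runs through it from $b$ to a point of $yz$. These two arcs have alternating endpoints, so they cross. This is a second crossing spanned by $x,y,a,b$, which is impossible. The claim follows.

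Apply Lemma~\ref{two} to $z$ and the star joining $y$ to $\{x\}\cup A\cup B$. We obtain a vertex $q\in\{x\}\cup A\cup B$ such that $zq$ crosses no edge of this star. If $q\in\{x\}\cup B$, then the triangle $yzq$ has a side contained in $\Delta$, and no vertex misses $y$ in this side. In this case Lemma~\ref{star} gives an empty triangle incident to $y$.

So assume $q\in A$. Then the set
\begin{equation*}
A^*=\{a\in A:\ za \text{ crosses no edge } yb \text{ with } b\in B\}
\end{equation*}
is nonempty. Choose $a\in A^*$ so that $xa$ is as far as possible from $xz$ in the order of the edges leaving $x$ inside $\Delta$. Let $\Delta_a\subset\Delta$ be the side of the triangle $xza$ contained in $\Delta$. For $b\in B$, the edge $yb$ starts outside $\Delta_a$ and crosses none of $xz$, $xa$, $za$. It is therefore disjoint from $\Delta_a$. In particular, all interior vertices of $\Delta_a$ belong to $A$.

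Suppose one of them, say $a'$, misses $x$ in $\Delta_a$. Then $a'$ does not miss $z$ in $\Delta_a$. So $za'$ lies in $\Delta_a$, and hence $a'\in A^*$. The edge $xa'$ lies in $\Delta$, crosses the boundary of $\Delta_a$ exactly once, and ends in its interior. Thus it leaves $x$ outside $\Delta_a$, farther from $xz$ than $xa$. This contradicts the choice of $a$. Hence no vertex misses $x$ in $\Delta_a$, and Lemma~\ref{star} gives an empty triangle incident to $x$.
\end{proof}

A set of $m$ vertices is an \emph{$m$-gon} if it can be labelled $v_1,\dots,v_m$ so that its crossing pairs of edges are exactly $\{v_iv_k,v_jv_\ell\}$ with $i<j<k<\ell$.

\begin{lemma}\label{gon}
In a simple drawing of $K_n$, every $m$-gon with $m\geq4$ has a vertex incident to at least $\frac12\lfloor\log_2(m-1)\rfloor$ empty triangles of the whole drawing.
\end{lemma}

\begin{proof}
We take indices modulo $m$. The cycle $v_1v_2\dots v_m$ is plane and is not crossed by its chords. Any two chords are linked by a sequence of chords in which consecutive ones cross. So all chords lie in the same closed disc $R$ bounded by the cycle. Inside $R$, the edges from $v_i$ to $v_{i+1},v_{i+2},\dots,v_{i+m-1}$ leave $v_i$ in this order.

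For each $i$ and each $L\in\{1,2,4,\dots\}$ with $2L\leq m-1$, let $\Delta_{i,L}\subset R$ be the side of the triangle $v_iv_{i+L}v_{i+2L}$ contained in $R$. There are $m\lfloor\log_2(m-1)\rfloor$ such pairs $(i,L)$. Using Lemma~\ref{pair}, assign to each of them a pair $(v,T)$, where $v\in\{v_i,v_{i+2L}\}$ and $T$ is an empty triangle incident to $v$ and contained in $\Delta_{i,L}$.

Fix a vertex $v_j$. At $v_j$, the side $\Delta_{j,L}$ occupies the angle between the edges to $v_{j+L}$ and $v_{j+2L}$. For different $L$, these angles have disjoint interiors. The same is true of the angles at $v_j$ of the sides $\Delta_{j-2L,L}$. Hence each pair $(v_j,T)$ is assigned at most twice, and the lemma follows by averaging over $j$.
\end{proof}

The last ingredient is a Ramsey-type theorem of Suk and Zeng~\cite{SZ}, which sharpens a result of Pach, Solymosi, and T\'oth~\cite{PST}.

\begin{theorem}[Suk--Zeng]\label{ramsey}
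Every simple drawing of $K_n$ has a set of $(\log n)^{1/4-o(1)}$ vertices that is a gon or is twisted.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{untwisted}]
Let $n$ be large and put $m=\lfloor(\log n)^{1/5}\rfloor$. Let $U$ consist of the $\lceil n/2\rceil$ vertices incident to the fewest empty triangles, with ties broken arbitrarily. By Theorem~\ref{ramsey}, some $m$ vertices of $U$ form an $m$-gon or a twisted set, and the latter is excluded by hypothesis.

By Lemma~\ref{gon}, some vertex of $U$ is incident to at least $\frac12\lfloor\log_2(m-1)\rfloor$ empty triangles. So is every vertex outside $U$, by the choice of $U$. Each triangle has three vertices, so the number of empty triangles is at least
\begin{equation*}
\frac16\left\lfloor\frac n2\right\rfloor\lfloor\log_2(m-1)\rfloor=\Omega(n\log\log n). \qedhere
\end{equation*}
\end{proof}

\end{document}
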